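\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{assume}[theo]{Assumption}
\newtheorem{propo}[theo]{Proposition}
\newtheorem*{theomain}{Theorem~\ref{main}}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{rem}[theo]{Remark}

\newcommand\Set{\mathbf{Set}}
\newcommand\colim{\operatorname{colim}}
\newcommand\Inj{\operatorname{Inj}}
\newcommand\ca{\mathcal A}
\newcommand\ce{\mathcal E}
\newcommand\cg{\mathcal G}
\newcommand\ch{\mathcal H}
\newcommand\ck{\mathcal K}
\newcommand\cm{\mathcal M}
\newcommand\cp{\mathcal P}
\newcommand\cq{\mathcal Q}
\newcommand\cv{\mathcal V}


\begin{document}
\title[Enriched injectivity classes]
{A direct proof of the characterization of enriched injectivity classes}
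\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Rosick\'y and Tendas
that describes the $(\lambda,\ce)$-injectivity classes of a locally
$\lambda$-presentable $\cv$-category by closure under products, certain powers,
$\lambda$-filtered colimits, and $(\lambda,\ce)$-pure subobjects. The proof uses
neither the unenriched theorem nor weak reflections. It also needs fewer
hypotheses; in particular, the two notions of purity of Rosick\'y and Tendas
need not be assumed to agree, and we show that they agree automatically.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Purity is the ingredient that allows injectivity classes to be recognized by
their closure properties. Rosick\'y, Ad\'amek, and Borceux \cite{RAB} proved
that a class of objects in a locally $\lambda$-presentable category is a
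$\lambda$-injectivity class exactly when it is closed under products,
$\lambda$-filtered colimits, and $\lambda$-pure subobjects; another proof was
found by H\'ebert \cite{H}. Versions of this result were obtained over metric
spaces in \cite{RTh} and over quasivarieties with projective unit in \cite{LT}.

For a general base $\cv$, injectivity \cite{LR} and purity \cite{RT} depend on a
class $\ce$ of maps that takes the role of the surjections; here it is the left
class of a factorization system $(\ce,\cm)$. The corresponding characterization
is due to Rosick\'y and Tendas \cite[Theorem~5.5]{RT}, and is applied to enriched
regular logic in \cite{RT2}.

Their proof, the only one we know in this generality, reduces to the ordinary
case. It first compares ordinary and enriched purity, by way of the description
of pure morphisms as colimits of split monomorphisms. It then applies the theorem
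of \cite{RAB}, and next the small object argument, to obtain a weak reflection
that preserves $\lambda$-filtered colimits. A lifting argument, for which $\ce$
has to be an injectivity class of a special form, shows that the relevant
reflection maps are \emph{barely} pure. A last hypothesis makes them pure.

We shall do without all of these steps. We take $(\ce,\cm)$ to be enriched, with
$\cm$ made of monomorphisms and closed under $\lambda$-filtered colimits, and
$\ce$ closed under products. As in \cite{RT}, we are given a class $\cg$ of
objects such that $\ce$ is closed under powers by $\cg$ and contains every map
that is surjective on $G$-elements for all $G\in\cg$.

\begin{theomain}
In this situation, a full subcategory of a locally $\lambda$-presentable
$\cv$-category is a $(\lambda,\ce)$-injectivity class if and only if it is closed
under products, powers by $\cg$, $\lambda$-filtered colimits, and
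$(\lambda,\ce)$-pure subobjects.
\end{theomain}

These hypotheses follow from those of \cite{RT} (Remark~\ref{compare}). For
$\cv=\Set$ the argument proves the theorem of \cite{RAB} from scratch.

The pure morphism that the proof requires is written down explicitly. For
$K=\colim K_i$, with each $K_i$ being $\lambda$-presentable, it is the colimit of
the evaluation maps from the $K_i$ into products of suitable test objects. Its
purity follows from two short lemmas, which we prove in Section~\ref{purity}.
The theorem itself is proved in Section~\ref{characterization}. In
Section~\ref{bare}, which is not needed for the theorem, the same two lemmas show
that barely pure morphisms are pure.

Several ideas come from earlier work. The overall plan is that of \cite{RAB}:
collect all the injectivity conditions satisfied by the class, and map any object
that satisfies them purely into the class. So is the device of producing such
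conditions by factoring through $\lambda$-presentable objects (see also the proof
of \cite[Theorem~4.8]{RTh}). Powers by $\cg$ are used as in \cite{RT}.
Lemma~\ref{extension} reworks the step of \cite[Lemma~5.3]{RT} in which two maps
of $\ce$ are tensored, with orthogonality in place of lifting, and
Lemma~\ref{colimit} rests on the computation in \cite[Proposition~3.9]{RT}.
Evaluation maps into products, and filtered colimits of products, are standard
constructions. The term \emph{domination} is borrowed from the analogous relation
between module homomorphisms in \cite{RG}.

\section{Background}

Throughout, $\lambda$ is a regular cardinal, $\cv=(\cv_0,\otimes,I)$ is a
symmetric monoidal closed category which is locally $\lambda$-presentable as a
closed category, and $\ck$ is a locally $\lambda$-presentable $\cv$-category
\cite{Kel}. We write $\ck_0$ for its underlying category, $[-,-]$ for the
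internal hom of $\cv$, and $G\pitchfork K$ for powers. We let $\ck_\lambda$ be a
small skeleton of the full subcategory of $\lambda$-presentable objects.

We use only the following standard facts from \cite{Kel} and
\cite[Chapter~1]{AR}. The $\cv$-category $\ck$ is complete and cocomplete. The
category $\ck_0$ is locally $\lambda$-presentable, with the same
$\lambda$-presentable objects as $\ck$; so every object is a $\lambda$-directed
colimit of objects of $\ck_\lambda$, and $\ck(A,-)$ and $\ck_0(A,-)$ preserve
$\lambda$-filtered colimits for $A\in\ck_\lambda$. In $\cv_0$, pullbacks commute
with $\lambda$-filtered colimits.

In any orthogonal factorization system $(\ce,\cm)$ on $\cv_0$, the class $\ce$ is
closed under colimits in $\cv_0^\to$, and $\cm$ is stable under pullback
\cite{FK}. The system is \emph{enriched} \cite{Luc} if $X\otimes e\in\ce$ for all
$X\in\cv$ and $e\in\ce$. The following is in force for the rest of the paper.

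\begin{assume}\label{assumption}
$(\ce,\cm)$ is an enriched factorization system on $\cv$, and $\cm$ consists of
monomorphisms and is closed under $\lambda$-filtered colimits in $\cv_0^\to$.
\end{assume}

Let $m\colon S\rightarrowtail Y$ be in $\cm$. We say that $x\colon X\to Y$
\emph{lands in $S$} if it factors through $m$. There are two rules for checking
this:
\begin{enumerate}
\item[(R1)] if $xe$ lands in $S$ for some $e\in\ce$, then $x$ lands in $S$;
\item[(R2)] if $(c_i\colon X_i\to X)_i$ is a colimit cocone and every $xc_i$
lands in $S$, then $x$ lands in $S$.
\end{enumerate}
The first is the diagonal fill-in property. The second holds because $m$ is
monic, so that the factorizations of the $xc_i$ form a cocone.

Finally, following \cite{LR}, an object $K$ is \emph{$h$-injective over $\ce$},
for a morphism $h\colon C\to D$, if $\ck(h,K)\colon\ck(D,K)\to\ck(C,K)$ is in
$\ce$. The objects that are $h$-injective over $\ce$ for all $h$ in a set $\ch$
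span a full subcategory $\Inj_\ce\ch$. This is a
\emph{$(\lambda,\ce)$-injectivity class} when $\ch$ consists of morphisms of
$\ck_\lambda$.

\section{Purity and domination}\label{purity}

We start from the definition of purity given in \cite[Section~3]{RT}.

\begin{nota}
For $g\colon A\to B$ and an object $K$, write
$$\ck(B,K)\xrightarrow{\ e_{g,K}\ }\cp(g,K)\xrightarrow{\ m_{g,K}\ }\ck(A,K)$$
for the $(\ce,\cm)$-factorization of $\ck(g,K)$. For $f\colon K\to L$, form the
pullback
\[
\begin{tikzcd}[column sep=large]
\cp(g,f)\ar[r,"n'_{g,f}"]\ar[d,tail,"n_{g,f}"'] & \cp(g,L)\ar[d,tail,"m_{g,L}"]\\
\ck(A,K)\ar[r,"{\ck(A,f)}"'] & \ck(A,L).
\end{tikzcd}
\]
By orthogonality and the universal property of pullbacks, these constructions
are functorial in $K\in\ck_0$ and in $f\in\ck_0^\to$. Since
$\ck(A,f)\ck(g,K)=\ck(g,L)\ck(B,f)$, there is a unique
$r\colon\ck(B,K)\to\cp(g,f)$ with $n_{g,f}\,r=\ck(g,K)$.
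\end{nota}

\begin{defi}
The morphism $f$ is \emph{$(\lambda,\ce)$-pure} if $r\in\ce$ for every $g$ in
$\ck_\lambda$. A full subcategory $\ca$ is \emph{closed under
$(\lambda,\ce)$-pure subobjects} if it contains the domain of every such morphism
whose codomain is in $\ca$.
\end{defi}

\begin{rem}\label{inclusion}
Whenever $\ck(g,K)=nr$ with $n\in\cm$, we have $r\in\ce$ if and only if $n$ lands
in $\cp(g,K)$. The ``only if'' part is (R1). For the converse, (R1) gives
$m_{g,K}=ns$ for some $s$, and then $r=se_{g,K}$. If $n$ lands in $\cp(g,K)$,
then $s$ is invertible, and so $r\in\ce$.
\end{rem}

It is convenient to have a relative form of this condition.

\begin{defi}
Given $u\colon C\to K$ and $h\colon C\to D$, we say that $u$ \emph{dominates} $h$
if, for every $g\colon A\to B$ in $\ck_\lambda$, the composite
$$\cp(g,h)\xrightarrow{\ n_{g,h}\ }\ck(A,C)\xrightarrow{\ \ck(A,u)\ }\ck(A,K)$$
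lands in $\cp(g,K)$.
\end{defi}

By Remark~\ref{inclusion}, \emph{$f\colon K\to L$ is $(\lambda,\ce)$-pure if and
only if $1_K$ dominates $f$.}

Over $\Set$, domination says that if $hx$ extends along $g$, then so does $ux$.
This clearly holds when $u$ extends along $h$. The first lemma is the enriched
form of that observation.

\begin{lemma}\label{extension}
If $u\colon I\to\ck(C,K)$ lands in $\cp(h,K)$, then $u$ dominates
$h\colon C\to D$. In particular, if $K$ is $h$-injective over $\ce$, then every
$u\colon C\to K$ dominates $h$.
\end{lemma}
\begin{proof}
Fix $g\colon A\to B$, write $c$ for the composition maps of $\ck$, and put
\begin{align*}
\alpha&=c\,(1\otimes m_{g,D})\colon\ \ck(D,K)\otimes\cp(g,D)\to\ck(A,K),\\
\beta&=c\,(m_{h,K}\otimes n_{g,h})\colon\ \cp(h,K)\otimes\cp(g,h)\to\ck(A,K).
\end{align*}
Associativity of composition gives
\begin{align*}
\alpha\,(1\otimes e_{g,D})&=c\,(1\otimes\ck(g,D))=\ck(g,K)\,c,\\
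\beta\,(e_{h,K}\otimes 1)&=c\,(\ck(h,K)\otimes n_{g,h})
 =c\,(1\otimes\ck(A,h)\,n_{g,h})=\alpha\,(1\otimes n'_{g,h}).
\end{align*}
The maps $1\otimes e_{g,D}$ and $e_{h,K}\otimes1$ are in $\ce$, because the
factorization system is enriched. By (R1), the first line shows that $\alpha$
lands in $\cp(g,K)$, and the second then shows that $\beta$ does too. If
$u=m_{h,K}u'$, then $\ck(A,u)\,n_{g,h}$ is $\beta\,(u'\otimes 1)$ up to the unit
isomorphism, so it lands in $\cp(g,K)$.

For the last assertion, note that $m_{h,K}$ is invertible when $\ck(h,K)\in\ce$.
\end{proof}

\begin{lemma}\label{colimit}
Let $h\colon C\to D$ be a $\lambda$-filtered colimit in $\ck_0^\to$ of morphisms
$h_i\colon C_i\to D_i$, with cocone $(a_i,b_i)\colon h_i\to h$, and let
$u\colon C\to K$. If $ua_i$ dominates $h_i$ for every $i$, then $u$ dominates $h$.
\end{lemma}
\begin{proof}
Let $g\colon A\to B$ be in $\ck_\lambda$. Then $\ck(g,D)=\colim\ck(g,D_i)$ and
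$\ck(A,h)=\colim\ck(A,h_i)$. Both $\ce$ and $\cm$ are closed under
$\lambda$-filtered colimits, so $m_{g,D}=\colim m_{g,D_i}$. These colimits
commute with pullbacks, so $\cp(g,h)=\colim\cp(g,h_i)$. The restriction of
$\ck(A,u)\,n_{g,h}$ to $\cp(g,h_i)$ is $\ck(A,ua_i)\,n_{g,h_i}$, which lands in
$\cp(g,K)$ by hypothesis. Now apply (R2).
\end{proof}

\section{The characterization theorem}\label{characterization}

\begin{theo}\label{main}
In addition to Assumption~\ref{assumption}, suppose that $\ce$ is closed under
products in $\cv_0^\to$, and let $\cg$ be a class of objects of $\cv$ such that:
\begin{enumerate}
\item[(a)] $[G,e]\in\ce$ for all $G\in\cg$ and $e\in\ce$;
\item[(b)] if $\cv_0(G,e)$ is surjective for all $G\in\cg$, then $e\in\ce$.
\end{enumerate}
Then a full subcategory $\ca$ of a locally $\lambda$-presentable $\cv$-category
$\ck$ is a $(\lambda,\ce)$-injectivity class if and only if it is closed under
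products, powers by $\cg$, $\lambda$-filtered colimits, and $(\lambda,\ce)$-pure
subobjects.
\end{theo}
\begin{proof}
\emph{Necessity.} Let $h$ be in $\ck_\lambda$. The functor
$\ck(h,-)\colon\ck\to\cv^\to$ preserves products, powers by $\cg$, and
$\lambda$-filtered colimits, and $\ce$ is closed under all three. Hence so is the
class of objects that are $h$-injective over $\ce$. If $f\colon K\to L$ is
$(\lambda,\ce)$-pure and $\ck(h,L)\in\ce$, then $m_{h,L}$ is invertible, and so is
its pullback $n_{h,f}$. Therefore $\ck(h,K)=n_{h,f}\,r$ is in $\ce$.

\smallskip
\emph{Sufficiency.} Let $\ch$ be the set of morphisms $h$ of $\ck_\lambda$ such
that every object of $\ca$ is $h$-injective over $\ce$. Then
$\ca\subseteq\Inj_\ce\ch$, and we prove the reverse inclusion.

For each morphism $h\notin\ch$ of $\ck_\lambda$, choose $Z\in\ca$ with
$\ck(h,Z)\notin\ce$. By (b), there is $G\in\cg$ for which
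$\cv_0(G,\ck(h,Z))\cong\ck_0(h,G\pitchfork Z)$ is not surjective. Put
$W_h=G\pitchfork Z$, which is in $\ca$. For $C\in\ck$, define
$$\eta_C\colon C\longrightarrow RC:=\prod_{h\notin\ch}\ \prod_{w\colon C\to W_h}W_h
\qquad\text{by}\qquad \pi_{h,w}\,\eta_C=w.$$
For $a\colon C\to C'$, define $Ra$ by $\pi_{h,w}\,Ra=\pi_{h,wa}$. Then $R$ is an
ordinary functor with values in $\ca$, and $\eta$ is natural. Moreover:
\begin{equation}\tag{$*$}\label{star}
\text{if $\eta_C$ factors through $h\colon C\to D$ in $\ck_\lambda$,
then $h\in\ch$.}
\end{equation}
Indeed, otherwise every $w\colon C\to W_h$ would factor through $\eta_C$, and
hence through $h$, contrary to the choice of $W_h$.

Now let $K\in\Inj_\ce\ch$. Write $K$ as a $\lambda$-directed colimit of objects
$K_i\in\ck_\lambda$, with cocone $k_i\colon K_i\to K$, and put
$$f:=\colim_i\eta_{K_i}\colon\ K\longrightarrow\colim_iRK_i.$$
The codomain of $f$ is in $\ca$, so it suffices to show that $f$ is
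$(\lambda,\ce)$-pure.

Fix $i$, and write $RK_i$ as a $\lambda$-directed colimit of objects
$D_j\in\ck_\lambda$, with cocone $d_j$. The map $\eta_{K_i}$ factors through some
$d_{j_0}$. For $j\geq j_0$ we thus get compatible morphisms $h_j\colon K_i\to D_j$,
and the maps $(1,d_j)\colon h_j\to\eta_{K_i}$ form a $\lambda$-directed colimit
cocone. By \eqref{star}, each $h_j$ is in $\ch$, so $k_i$ dominates $h_j$ by
Lemma~\ref{extension}. By Lemma~\ref{colimit}, $k_i$ dominates $\eta_{K_i}$.
Since this holds for all $i$, Lemma~\ref{colimit} again shows that $1_K$ dominates
$f$. So $f$ is $(\lambda,\ce)$-pure, and $K\in\ca$.
\end{proof}

\begin{rem}\label{compare}
Theorem~\ref{main} contains \cite[Theorem~5.5]{RT}, which draws the same
conclusion from the following hypotheses:
\begin{enumerate}
\item $(\ce,\cm)$ is enriched and proper, and $\cm$ is closed under
$\lambda$-filtered colimits;
\item $\ce$ is an ordinary injectivity class in $\cv_0^\to$, with respect to
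squares of a special form;
\item barely $(\lambda,\ce)$-pure morphisms are the same as $(\lambda,\ce)$-pure
ones;
\item $\cg$ satisfies (a) and (b).
\end{enumerate}
Indeed, (1) implies Assumption~\ref{assumption}. Since ordinary injectivity
classes are closed under products, (2) implies that $\ce$ is. We have not used (3).
\end{rem}

\begin{rem}
Closure of $\ce$ under products and condition (a) were used only for necessity,
and they cannot be dropped. Take $\ck=\cv^\to$, and let $h$ be the canonical
morphism from $0\to I$ to $1_I$. Then $h$ has $\lambda$-presentable domain and
codomain, and $\ck(h,e)\cong e$ for every $e$. So $\ce$ is itself a
$(\lambda,\ce)$-injectivity class.
\end{rem}

\section{Bare purity}\label{bare}

We end by showing that hypothesis (3) of Remark~\ref{compare} is automatic in
locally $\lambda$-presentable $\cv$-categories. In \cite{RT} it is checked when
$\ce$ is stable under pullback, and by separate arguments over quantale-valued
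metric spaces and over $\omega$-complete posets. Here we need only
Assumption~\ref{assumption}.

Given $g\colon A\to B$ and $f\colon K\to L$, let $\ck^\to(g,f)$ be the pullback of
$\ck(A,f)$ and $\ck(g,L)$, with projection $p\colon\ck^\to(g,f)\to\ck(A,K)$. Let
$\cq(g,f)\rightarrowtail\ck(A,K)$ be the $\cm$-part of $p$. The map $\ck(g,K)$
factors through $p$, and so induces $q\colon\ck(B,K)\to\cq(g,f)$. Following
\cite[Section~4]{RT}, $f$ is \emph{barely $(\lambda,\ce)$-pure} if $q\in\ce$ for
every $g$ in $\ck_\lambda$. By Remark~\ref{inclusion} and (R1), we have $q\in\ce$
if and only if $p$ lands in $\cp(g,K)$.

\begin{propo}
For $f\colon K\to L$ in $\ck$, the following are equivalent:
\begin{enumerate}
\item $f$ is $(\lambda,\ce)$-pure;
\item $f$ is barely $(\lambda,\ce)$-pure;
\item whenever $fu=vh$ in $\ck_0$, with $h\colon C\to D$ in $\ck_\lambda$, the map
$u\colon I\to\ck(C,K)$ lands in $\cp(h,K)$.
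\end{enumerate}
\end{propo}
\begin{proof}
$(1)\Rightarrow(2)$. For $g$ in $\ck_\lambda$, the map $\ck(A,f)\,p$ factors
through $\ck(g,L)$. So $p$ factors through $n_{g,f}$, which lands in $\cp(g,K)$.

$(2)\Rightarrow(3)$. The pair $(u,v)$ is a map $I\to\ck^\to(h,f)$ whose composite
with $p$ is $u$.

$(3)\Rightarrow(1)$. Write $f$ as a $\lambda$-filtered colimit of morphisms $h_i$
of $\ck_\lambda$ \cite[1.55]{AR}, with cocone $(u_i,v_i)\colon h_i\to f$. Each
$u_i$ dominates $h_i$ by Lemma~\ref{extension}, so $1_K$ dominates $f$ by
Lemma~\ref{colimit}.
\end{proof}

\end{document}
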